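\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm, url}
\usepackage{hyperref}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture*}{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\Y}{Y_{\bullet}}
\newcommand{\bs}{\mathbin{\#}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Newton--Okounkov bodies and Blaschke sums}
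\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Devey conjectured that the Newton--Okounkov body of a sum of two movable curve classes contains a translate of the Blaschke sum of their bodies. We disprove this conjecture, and we determine the smooth projective varieties of dimension $n\ge 3$ on which it holds for all flags: they are exactly those of Picard number 1.

We also show that it cannot be repaired by choosing the valuation or by inserting a constant. Every variety of dimension $n\ge3$ has a smooth model on which the inclusion fails, by an arbitrarily large factor, for every valuation of rank $n$. On the other hand, the inequality of volumes predicted by the conjecture is always true.
\end{abstract}

\maketitle

\section{Introduction}

A big divisor $L$ on a smooth projective variety $X$ of dimension $n$, together with a valuation $v$ of rank $n$ of the function field, determines a convex body $\Delta_v(L)\subset\bbR^n$ of volume $\vol(L)/n!$. The construction goes back to A.~Okounkov \cite{Ok96}, and its general form is due to R.~Lazarsfeld and M.~Musta\c{t}\u{a} \cite{LM09} and to K.~Kaveh and A.~Khovanskii \cite{KK12}; see S.~Boucksom's survey \cite{Bou14}. Many of its applications rest on the inclusion
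\begin{equation}\label{eq:minkowski}
\Delta_v(L_1)+\Delta_v(L_2)\subseteq\Delta_v(L_1+L_2),
\end{equation}
which, for instance, turns the Brunn--Minkowski inequality into the log-concavity of the volume of divisors.

Convex bodies can be added in a second way. The \emph{Blaschke sum} $K_1\bs K_2$ is the body, unique up to translation, whose area measure is the sum of the area measures of $K_1$ and $K_2$. B.~Lehmann and J.~Xiao \cite{LX17,LX19} showed that its algebraic counterpart is the addition of movable curve classes: for big and movable divisor classes $L_1$, $L_2$ there is a unique big and movable class $L_1\bs L_2$ whose positive power satisfies
\[
\langle (L_1\bs L_2)^{n-1}\rangle=\langle L_1^{n-1}\rangle+\langle L_2^{n-1}\rangle .
\]
They left open to what extent Newton--Okounkov bodies realize their dictionary. L.~Devey \cite{Dev22} then defined the Newton--Okounkov body of the curve class $\langle L^{n-1}\rangle$ to be $\Delta_v(L)$, and proposed an analogue of \eqref{eq:minkowski} for curves. In terms of divisors it reads as follows.

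\begin{conjecture*}[Devey]
If $L_1$ and $L_2$ are big and movable, then up to translation
\begin{equation}\label{eq:blaschke}
\Delta_v(L_1)\bs\Delta_v(L_2)\subseteq\Delta_v(L_1\bs L_2).
\end{equation}
\end{conjecture*}

We call \eqref{eq:blaschke} the \emph{Blaschke inclusion}. Devey proves it in certain cases, and studies projective bundles over curves in detail. On surfaces both operations $\bs$ are ordinary sums, so \eqref{eq:blaschke} is \eqref{eq:minkowski}. For invariant flags on toric varieties the two sides agree, because a curve class then records the volumes of the facets of a polytope.
\medskip

Our purpose is to settle this conjecture. It is false; Example~\ref{ex:cube} gives a counterexample on $(\bbP^1)^3$ which can be checked by hand. The first main result shows that the same happens on every variety of dimension at least 3 which carries two non-proportional divisors.

\begin{introtheorem}\label{thm:picard-intro}
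For a smooth projective variety $X$ of dimension $n\ge3$, the following are equivalent.
\begin{enumerate}
\item The Blaschke inclusion holds for all valuations of rank $n$ and all big and movable classes.
\item For some flag of smooth complete intersections of members of a very ample linear system, the Blaschke inclusion holds for all ample divisors.
\item The Picard number of $X$ is $1$.
\end{enumerate}
\end{introtheorem}

This is a characterization of Picard number 1 by Newton--Okounkov bodies which is only available from dimension 3 on. For surfaces, J.-J.~Moyano-Fern\'andez, M.~Nickel and J.~Ro\'e \cite{MNR25} gave a characterization by numbers of vertices.

The toric case shows that one valuation may satisfy the conjecture while another on the same variety does not. One could therefore hope that every variety has \emph{some} valuation, perhaps coming from a flag on a higher model, for which \eqref{eq:blaschke} holds, at least after shrinking the left hand side by a constant. This weaker statement fails in every birational class.

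\begin{introtheorem}\label{thm:all-intro}
Every projective variety of dimension $n\ge3$ has a smooth projective birational model $X$ with the following property. For every valuation $v$ of rank $n$ of $\bbC(X)$ and every $c>0$, there are big and nef divisors $L_1,L_2$ on $X$ such that no translate of
$c\,\big(\Delta_v(L_1)\bs\Delta_v(L_2)\big)$
is contained in $\Delta_v(L_1\bs L_2)$.

For $\bbP^n$ one can take $X=S\times\bbP^{n-2}$, where $S$ is the blowup of $\bbP^2$ at three collinear points, and $L_1,L_2$ can then be chosen ample.
\end{introtheorem}

What does survive is the comparison of volumes.

\begin{introtheorem}\label{thm:volume-intro}
On every smooth projective variety of dimension $n\ge2$, for every valuation $v$ of rank $n$ and all big and movable classes $L_1,L_2$, the volume of $\Delta_v(L_1)\bs\Delta_v(L_2)$ is at most that of $\Delta_v(L_1\bs L_2)$. The volumes are equal if and only if the two bodies are translates of each other.
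\end{introtheorem}

This is a short consequence of the differentiability of the volume, due to S.~Boucksom, C.~Favre and M.~Jonsson \cite{BFJ09}. It suffices to deduce the Kneser--S\"uss inequality for divisors \cite[Theorem 7.12]{LX17} from the classical one, as the conjecture would have done.
\medskip

For Theorem~\ref{thm:picard-intro} we arrange that the right hand side of \eqref{eq:blaschke} is the simplex found by D.~Anderson, A.~K\"uronya and V.~Lozovanu \cite{AKL14}. R.~Wilms \cite{Wil22} used the same simplex to observe that \eqref{eq:minkowski} is in general strict. On the surface of the flag, the Index Theorem forces an extra edge on a Newton--Okounkov polygon; this way of producing vertices comes from \cite{RS22} and \cite{MNR25}. The edge gives a facet of the Blaschke sum, and we show that the simplex has no room for it.

For Theorem~\ref{thm:all-intro} no description of the bodies is available. We use instead three fibrations which no valuation can tell apart. Near two of them, both Newton--Okounkov bodies flatten onto the same hyperplane, whereas the intersection theory of the divisors is that of bodies flattening onto different hyperplanes.

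Section~\ref{sec:prelim} collects the background from algebraic and convex geometry. Complete intersection flags and Theorem~\ref{thm:picard-intro} are the subject of Section~\ref{sec:ci}, and Theorem~\ref{thm:all-intro} is proved in Section~\ref{sec:all}. In Section~\ref{sec:volume} we prove Theorem~\ref{thm:volume-intro}, and deduce that for the Gelfand--Tsetlin polytopes of the flag threefold the inclusion fails for \emph{every} non-proportional pair.

All varieties are irreducible and defined over $\bbC$, and all valuations are trivial on $\bbC$.

\section{Newton--Okounkov bodies and area measures}
\label{sec:prelim}

Let $X$ be a smooth projective variety of dimension $n\ge2$. We write $N^1(X)_\bbR$ and $N_1(X)_\bbR$ for the spaces of numerical classes of divisors and of curves, and $\rho(X)$ for their dimension. Let $v:\bbC(X)^*\to\bbZ^n_{\mathrm{lex}}$ be a surjective valuation. We evaluate $v$ on sections of line bundles by trivializing them at the center of $v$. The Newton--Okounkov body of a big divisor $L$ is
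\[
\Delta_v(L)=\overline{\left\{\,v(s)/m \;:\; m\ge1,\ 0\ne s\in H^0(X,mL)\,\right\}}\subset\bbR^n .
\]
If $v$ is given by the successive orders of vanishing along an admissible flag $\Y=\{X=Y_0\supset Y_1\supset\dots\supset Y_n\}$, we write $\Delta_{\Y}(L)$.

We use the following facts from \cite{LM09}; see \cite{Bou14} for arbitrary $v$. The body depends only on the numerical class of $L$. It extends to a homogeneous function on the cone of big $\bbR$-classes, which is continuous for the Hausdorff metric and satisfies \eqref{eq:minkowski}. Its volume is $\vol(L)/n!$. By \eqref{eq:minkowski},
\begin{equation}\label{eq:monotone}
\text{if $L$ and $M-L$ are big, then a translate of $\Delta_v(L)$ lies in $\Delta_v(M)$.}
\end{equation}

\begin{proposition}[Lazarsfeld--Musta\c{t}\u{a}]\label{pro:slices}
Let $\Y$ be a flag of smooth subvarieties of $X$, and let $\Y'$ be the induced flag on $Y_1$. Let $L$ be an ample $\bbR$-class, and let $t\ge0$ be such that $L-tY_1$ is ample. Then
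\begin{align*}
\Delta_{\Y}(L)\cap\{y_1\ge t\}&=\Delta_{\Y}(L-tY_1)+(t,0,\dots,0),\\
\Delta_{\Y}(L)\cap\{y_1= t\}&=\{t\}\times\Delta_{\Y'}\big((L-tY_1)|_{Y_1}\big).
\end{align*}
\end{proposition}

This is \cite[Theorem 4.26]{LM09}. The restricted body which appears there equals the body of the restriction, because $L-tY_1$ is ample: use Serre vanishing for rational classes, and continuity in general.

\begin{proposition}[{\cite[Theorem 6.4]{LM09}, \cite[Theorem B]{KLM12}}]\label{pro:polygon}
Let $D$ be an ample $\bbQ$-divisor on a smooth projective surface $S$, let $C\subset S$ be a smooth irreducible curve, and let $p\in C$. Put $\mu=\sup\{t: D-tC\text{ is big}\}$, and let $D-tC=P_t+N_t$ be the Zariski decomposition. For $0\le t\le\mu$ the curve $C$ is not a component of $N_t$, and the Newton--Okounkov body of $D$ with respect to $\{S\supset C\supset\{p\}\}$ is the polygon
\[
\big\{(t,y):\ 0\le t\le\mu,\quad \ord_p(N_t|_C)\le y\le \ord_p(N_t|_C)+P_t\cdot C\big\}.
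\]
\end{proposition}

The positive power $\langle L^{n-1}\rangle\in N_1(X)_\bbR$ of a big class $L$ agrees with $L^{n-1}$ when $L$ is nef. By \cite[Theorem A]{BFJ09}, for every class $M$ one has
\begin{equation}\label{eq:derivative}
\frac{d}{dt}\Big|_{t=0}\vol(L+tM)=n\,\langle L^{n-1}\rangle\cdot M .
\end{equation}
For the existence and uniqueness of $L_1\bs L_2$ we refer to \cite{LX19} and \cite[Section 7.A]{LX17}. In our constructions this class will be identified directly: if $L_1,L_2,L$ are big and nef and $L^{n-1}=L_1^{n-1}+L_2^{n-1}$, then $L=L_1\bs L_2$.
\medskip

Our reference for convex geometry is \cite{Sch14}. A convex body is a compact convex set with nonempty interior.

\begin{notation}
Let $K\subset\bbR^n$ be a convex body and let $u$ be a unit vector.
\begin{itemize}
\item[$\diamond$] $|K|$ is the volume of $K$. Volume in dimension $k<n$ is denoted by $|\cdot|_k$.
\item[$\diamond$] $h_K(u)=\max_{y\in K}u\cdot y$ is the support function. The points where the maximum is attained form the \emph{face of $K$ with outer normal $u$}.
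\item[$\diamond$] $w_u(K)=h_K(u)+h_K(-u)$ is the width of $K$ in the direction $u$.
\item[$\diamond$] $b_u(K)$ is the $(n-1)$-volume of the orthogonal projection of $K$ to $u^\perp$.
\item[$\diamond$] $\sigma_K$ is the area measure of $K$ on the unit sphere, i.e., the image of the $(n-1)$-dimensional measure on $\partial K$ under the Gauss map. Thus $\sigma_K(\{u\})$ is the $(n-1)$-volume of the face with outer normal $u$.
\end{itemize}
\end{notation}

By Minkowski's existence and uniqueness theorems, given convex bodies $K_1,K_2$ there is a convex body $K_1\bs K_2$, unique up to translation, with area measure $\sigma_{K_1}+\sigma_{K_2}$. The classical facts we need are listed below; see \cite[Chapters 4, 5, 7 and 8]{Sch14}.

\begin{proposition}\label{pro:convex}
Let $K,Q,K_1,K_2$ be convex bodies in $\bbR^n$.
\begin{enumerate}
\item\label{it:weak} The area measure is weakly continuous on the space of nonempty compact convex sets. For a set with empty interior, it is concentrated on a pair of antipodal points.
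\item\label{it:cauchy} \textup{(Cauchy)} $b_u(K)=\frac12\int|u\cdot x|\,d\sigma_K(x)$. Hence $b_u(K_1\bs K_2)=b_u(K_1)+b_u(K_2)$.
\item\label{it:mixed} The mixed volume $V_1(K,Q):=V(K,\dots,K,Q)$ equals $\frac1n\int h_Q\,d\sigma_K$, and $nV_1(K,Q)$ is the derivative of $|K+tQ|$ at $t=0^+$. Hence $V_1(K_1\bs K_2,Q)=V_1(K_1,Q)+V_1(K_2,Q)$.
\item\label{it:mink} \textup{(Minkowski)} $V_1(K,Q)^n\ge|K|^{n-1}|Q|$, with equality exactly when $K$ and $Q$ are homothetic.
\item\label{it:ks} \textup{(Kneser--S\"uss)} $|K_1\bs K_2|^{\frac{n-1}{n}}\ge|K_1|^{\frac{n-1}{n}}+|K_2|^{\frac{n-1}{n}}$.
\end{enumerate}
\end{proposition}

The last identity in (\ref{it:mixed}), for all $Q$, characterizes the Blaschke sum. It follows that $\bs$ commutes with invertible linear maps.

\begin{definition}
A pair $(L_1,L_2)$ of big and movable classes \emph{satisfies the Blaschke inclusion} for $v$ if $\Delta_v(L_1\bs L_2)$ contains a convex body with area measure $\sigma_{\Delta_v(L_1)}+\sigma_{\Delta_v(L_2)}$.
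\end{definition}

The condition does not change when $L_1$ and $L_2$ are multiplied by the same positive number. A counterexample with $\bbQ$-divisors therefore gives one with integral divisors.

\begin{example}\label{ex:cube}
On $X=(\bbP^1)^3$, let $Y_1=\bbP^1\times\bbP^1\times\{0\}$, let $Y_2$ be the diagonal of $Y_1$, and let $Y_3$ be a point of $Y_2$. By Propositions~\ref{pro:slices} and~\ref{pro:polygon}, the body of the ample class of multidegree $(a,b,c)$ is
\[
\big\{0\le y_1\le c,\quad 0\le y_2\le\min(a,b),\quad 0\le y_3\le a+b-2y_2\big\}.
\]
The square of this class has coordinates $2(bc,ac,ab)$. Hence
\[
(2,1,1)\bs(1,2,1)=(2,2,\tfrac32).
\]
The two classes on the left have the same body $\Delta$, and $\Delta\bs\Delta=\sqrt2\,\Delta$ has width $3\sqrt2$ in the direction of $y_3$. The body of $(2,2,\frac32)$ has width $4<3\sqrt2$ in that direction, so the Blaschke inclusion fails.
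\end{example}

\section{Newton--Okounkov bodies with respect to complete intersection flags}
\label{sec:ci}

In this section $n\ge3$, $A$ is a very ample divisor on $X$, and $d=A^n$. We fix a flag $\Y$ of smooth irreducible subvarieties such that $Y_{i+1}$ is linearly equivalent to $A|_{Y_i}$ for $0\le i\le n-2$. We write $S=Y_{n-2}$, $C=Y_{n-1}$, $\{p\}=Y_n$ and $\Delta=\Delta_{\Y}$. Note that $C^2=d$ on $S$. By \cite[Proposition 4]{AKL14}, or by repeated use of Proposition~\ref{pro:slices}, the body of $A$ is the simplex
\[
\Sigma=\conv(0,\,e_1,\dots,e_{n-1},\,d\,e_n),
\]
where $e_1,\dots,e_n$ is the standard basis. Its face $G=\conv(e_1,\dots,e_{n-1})$ has codimension~2. The first step is to show that, when $A$ is replaced by a non-proportional class, a facet appears in the place of $G$.

\begin{lemma}\label{lem:edge}
Let $D$ be an ample $\bbQ$-divisor on $S$, not numerically proportional to $C$, and let $P$ be its polygon with respect to $\{S\supset C\supset\{p\}\}$. Then $P$ has an edge whose outer normal $(a,b)$ satisfies $a>\max(0,\,d\,b)$.
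\end{lemma}

\begin{proof}
Put $\ell=D\cdot C$. We have $0\le\ord_p(N_t|_C)\le N_t\cdot C$ and $(P_t+N_t)\cdot C=\ell-td$. So Proposition~\ref{pro:polygon} shows that $P$ lies in the triangle $T$ with vertices $(0,0)$, $(0,\ell)$ and $q=(\ell/d,0)$. Since $N_0=0$, the first two vertices belong to $P$. By the Index Theorem,
\[
|P|=\frac{D^2}{2}<\frac{\ell^2}{2d}=|T|,
\]
and therefore $q\notin P$. Some edge of $P$ then separates $q$ strictly from $P$. Its outer normal $(a,b)$ takes a larger value at $q$ than at $(0,0)$ and $(0,\ell)$, that is, $a\ell/d>\max(0,b\ell)$.
\end{proof}

\begin{lemma}\label{lem:facet}
Let $L$ be an ample $\bbQ$-divisor on $X$, not numerically proportional to $A$. There is a unit vector $\nu$ with $\sigma_{\Delta(L)}(\{\nu\})>0$ such that the face of $\Sigma$ with outer normal $\nu$ is $G$.
\end{lemma}

\begin{proof}
By the Lefschetz hyperplane theorem, $N^1(X)_\bbR\to N^1(S)_\bbR$ is injective. So Lemma~\ref{lem:edge} applies to $D=L|_S$, and gives a polygon $P$ and an edge with outer normal $(a,b)$. Let $\nu$ be the unit vector in the direction of $(a,\dots,a,b)$. This last vector takes the values $0$, $a$ and $db$ at the vertices $0$, $e_i$ $(i<n)$ and $d\,e_n$ of $\Sigma$, respectively. Hence the face of $\Sigma$ with outer normal $\nu$ is $G$.

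Choose $s>0$ with $L-sA$ ample. Let $y_1,\dots,y_{n-2}$ be nonnegative numbers with sum $\tau<s$. Applying the second formula of Proposition~\ref{pro:slices} $n-2$ times, we see that the fiber of $\Delta(L)$ over $(y_1,\dots,y_{n-2})$ is the body of $D-\tau C$ on $S$. By the first formula, this body is $\{(t,y): t\ge0,\ (t+\tau,y)\in P\}$. Consequently, on the open set
\[
U=\{y_1,\dots,y_{n-1}>0,\quad y_1+\dots+y_{n-2}<s\}
\]
the body $\Delta(L)$ coincides with $\lambda^{-1}(P)$, where $\lambda(y)=(y_1+\dots+y_{n-1},\,y_n)$.

A point in the relative interior of our edge has positive first coordinate, because the edge is not the left side of $P$. Such a point is therefore of the form $\lambda(y)$ with $y\in U$. Near $y$, the body $\Delta(L)$ is a half-space with outer normal $\nu$. So the face of $\Delta(L)$ with outer normal $\nu$ has positive $(n-1)$-volume.
\end{proof}

\begin{proposition}\label{pro:no-room}
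Let $L_1$ be an ample $\bbQ$-divisor, not numerically proportional to $A$, and let $L_2$ be an ample $\bbR$-class with $L_1^{n-1}+L_2^{n-1}=A^{n-1}$. Then $(L_1,L_2)$ does not satisfy the Blaschke inclusion for $\Y$.
\end{proposition}

\begin{proof}
We have $L_1\bs L_2=A$. Suppose that $K\subseteq\Sigma$ is a convex body with $\sigma_K=\sigma_{\Delta(L_1)}+\sigma_{\Delta(L_2)}$.

By Proposition~\ref{pro:slices}, the face of $\Delta(L_i)$ with outer normal $-e_1$ is the body of $L_i|_{Y_1}$, whose volume is $L_i^{n-1}\cdot A/(n-1)!$. So the face $F$ of $K$ with outer normal $-e_1$ satisfies
\[
|F|_{n-1}=\frac{(L_1^{n-1}+L_2^{n-1})\cdot A}{(n-1)!}=\frac{d}{(n-1)!}.
\]
On the other hand, $F$ lies in a slice $\Sigma\cap\{y_1=t\}$ with $0\le t\le1$, and this slice has volume $(1-t)^{n-1}d/(n-1)!$. It follows that $t=0$ and that $F$ is the whole slice. In particular $e_2\in K$.

Let $\nu$ be the vector given by Lemma~\ref{lem:facet} for $L_1$. Since $n\ge3$, the point $e_2$ belongs to $G$, and hence $h_K(\nu)=h_\Sigma(\nu)$. The face of $K$ with outer normal $\nu$ is therefore contained in $G$, which has dimension $n-2$. This gives
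\[
0=\sigma_K(\{\nu\})\ge\sigma_{\Delta(L_1)}(\{\nu\})>0,
\]
a contradiction.
\end{proof}

\begin{theorem}\label{thm:ci}
For every ample divisor $L_1$ which is not numerically proportional to $A$, there is an ample $\bbQ$-divisor $L_2$ such that $(L_1,L_2)$ does not satisfy the Blaschke inclusion for $\Y$.
\end{theorem}

\begin{proof}
The map $N^1(X)_\bbR\to N_1(X)_\bbR$, $L\mapsto L^{n-1}$, has differential $M\mapsto(n-1)A^{n-2}\cdot M$ at $A$. This is an isomorphism by the Index Theorem. So the map is a homeomorphism from a neighborhood of $A$ in the ample cone onto a neighborhood of $A^{n-1}$. By homogeneity we may replace $L_1$ by a small positive rational multiple. Then there is an ample $\bbR$-class $M$ with $M^{n-1}=A^{n-1}-L_1^{n-1}$.

We claim that every rational class close enough to $M$ can be taken as $L_2$. Otherwise there are ample rational classes $M_j\to M$ and convex bodies $K_j\subseteq\Delta(L_1\bs M_j)$ with $\sigma_{K_j}=\sigma_{\Delta(L_1)}+\sigma_{\Delta(M_j)}$. By the local homeomorphism above, $L_1\bs M_j$ is ample for large $j$ and tends to $A$. Thus $\Delta(L_1\bs M_j)\to\Sigma$ and $\Delta(M_j)\to\Delta(M)$.

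By Blaschke's selection theorem, a subsequence of $(K_j)$ converges to a compact convex set $K\subseteq\Sigma$. Proposition~\ref{pro:convex}(\ref{it:weak}) gives $\sigma_K=\sigma_{\Delta(L_1)}+\sigma_{\Delta(M)}$. This measure is not concentrated on two antipodal points, so $K$ has nonempty interior. This contradicts Proposition~\ref{pro:no-room}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:picard-intro}]
Flags as above exist by Bertini's theorem, so (1) implies (2). If $\rho(X)>1$, there is an ample divisor not proportional to $A$; hence Theorem~\ref{thm:ci}, after clearing denominators, shows that (2) implies (3). Finally, if $\rho(X)=1$, write $L_i=a_iA$ with $a_i>0$. Since $\sigma_{aK}=a^{n-1}\sigma_K$, both sides of \eqref{eq:blaschke} are equal to $(a_1^{n-1}+a_2^{n-1})^{1/(n-1)}\Delta_v(A)$.
\end{proof}

\section{Newton--Okounkov bodies with respect to arbitrary valuations}
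\label{sec:all}

Let $x,y$ be affine coordinates on $\bbP^2$. The functions
\[
f_1=x,\qquad f_2=y,\qquad f_3=x+y
\]
define three pencils of lines, whose base points lie on the line at infinity. In this section $S$ denotes the blowup of $\bbP^2$ at these three points. Each $f_i$ is a morphism $S\to\bbP^1$, and the fiber classes $F_i$ satisfy $F_i^2=0$ and $F_i\cdot F_j=1$ for $i\ne j$.

\begin{theorem}\label{thm:all}
Let $n\ge3$, and let $X$ be a smooth projective variety with a generically finite surjective morphism $\pi:X\to S\times\bbP^{n-2}$. For every valuation $v$ of rank $n$ of $\bbC(X)$ and every $c>0$, there are pullbacks $L_1,L_2$ of ample divisors on $S\times\bbP^{n-2}$ such that no translate of $c\,\big(\Delta_v(L_1)\bs\Delta_v(L_2)\big)$ is contained in $\Delta_v(L_1\bs L_2)$.
\end{theorem}

We fix $\pi$ and $v$, and write $\Delta=\Delta_v$. Let $H$ be the hyperplane class of $\bbP^{n-2}$, and fix a very ample divisor $A$ on $S$. Classes on the two factors and their pullbacks will be denoted by the same letters. If $D$ is an ample $\bbR$-class on $S$ and $t>0$, then $D+tH$ is big and nef on $X$, and
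\begin{equation}\label{eq:product-volume}
|\Delta(D+tH)|=\kappa\,(D^2)\,t^{n-2},\qquad\text{where }\kappa=\frac{\deg\pi}{2\,(n-2)!}.
\end{equation}

Consider the subfields $k_0=\bbC(\bbP^{n-2})$ and $k_i=k_0(f_i)$, $i=1,2,3$, of $\bbC(X)$. For $0\le i\le3$, let $W_i\subseteq\bbR^n$ be the linear span of $v(k_i^*)$. Elements whose values are rationally independent modulo the values of a subfield are algebraically independent over that subfield. Applied to $\bbC\subset k_i$ and to $k_i\subset\bbC(X)$, this shows that $\dim W_i$ equals the transcendence degree of $k_i$. So $W_0$ has codimension~2, and $W_1,W_2,W_3$ are hyperplanes containing it.

\begin{lemma}\label{lem:three}
Two of the hyperplanes $W_1,W_2,W_3$ coincide.
\end{lemma}

\begin{proof}
Extend $v$ to an algebraic closure of $\bbC(X)$, with values in $\bbQ^n$, and let $k$ be the algebraic closure of $k_0$ inside it. Algebraic extensions do not change the span of the values. So the values of $k$ span $W_0$, and those of $k(f_i)$ span $W_i$.

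The group $k(f_i)^*$ is generated by $k^*$ and the elements $f_i-a$ with $a\in k$. Hence for $i=1,2$ there is an $a_i\in k$ such that $\gamma_i=v(f_i-a_i)$ does not lie in $W_0$, and then $W_i=W_0+\bbR\gamma_i$.

If $W_1\ne W_2$, then $\gamma_1\ne\gamma_2$, and therefore
\[
v(f_3-a_1-a_2)=v\big((f_1-a_1)+(f_2-a_2)\big)=\min(\gamma_1,\gamma_2).
\]
So $W_3$ contains $\gamma_1$ or $\gamma_2$, and it equals $W_1$ or $W_2$.
\end{proof}

The relation $f_3=f_1+f_2$ will not be used again, so we renumber the three fibrations in such a way that $W_1=W_2$. We choose unit vectors
\[
u\in W_1\cap W_0^\perp,\qquad u'\in W_1^\perp .
\]
The two sides of \eqref{eq:blaschke} will be compared through their widths in the direction $u$.

We need three fixed polytopes. For $i=1,2$, let $V_i\subseteq H^0(X,m(F_i+H))$ be the space of sections pulled back from $\bbP^1\times\bbP^{n-2}$ by means of $f_i$. Let $V_0\subseteq H^0(X,mH)$ be the space of sections pulled back from $\bbP^{n-2}$. Quotients of elements of $V_i$ lie in $k_i$, and any finitely many elements of $k_i$ are such quotients when $m$ is large. We can therefore fix $m$ so that, for $i=0,1,2$, the affine span of the polytope
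\[
B_i=\tfrac1m\conv\{v(s):0\ne s\in V_i\}
\]
is a translate of $W_i$.

\begin{lemma}\label{lem:bounded-width}
The widths $w_u(\Delta(A+tH))$ are bounded as $t$ runs over the positive integers.
\end{lemma}

\begin{proof}
Let $P_t$ be the orthogonal projection of $\Delta(A+tH)$ to the plane $W_0^\perp$. As $u\in W_0^\perp$, it is enough to bound the diameter of $P_t$. Multiplying sections gives, for all integers $j\ge0$,
\begin{equation}\label{eq:add-B0}
\Delta(A+tH)+jB_0\subseteq\Delta(A+(t+j)H).
\end{equation}
Take $j=t$. The left hand side projects onto a translate of $P_t$, and each of its nonempty fibers contains a translate of $tB_0$. By Fubini's theorem and \eqref{eq:product-volume},
\[
|P_t|_2\cdot t^{n-2}\,|B_0|_{n-2}\le\kappa\,(A^2)\,(2t)^{n-2}.
\]
So the areas of the $P_t$ are bounded.

By \eqref{eq:add-B0} again, each $P_t$ contains a translate of $P_1$, and hence a disc of a radius $r>0$ independent of $t$. If $P_t$ has diameter $\delta$, it has a point at distance at least $\delta/2$ from the center of this disc. It then contains a triangle of area at least $r\delta/2$. Thus $\delta$ is bounded.
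\end{proof}

For rational $\varepsilon\in(0,1]$ and $i=1,2$, we now set
\[
D_i=F_i+\varepsilon A,\qquad L_i=D_i+H .
\]
The $D_i$ are ample on $S$. In what follows, the constants in $O(\cdot)$ do not depend on $\varepsilon$. We have
\begin{equation}\label{eq:squares}
2\varepsilon\le D_i^2=O(\varepsilon),\qquad (D_1+D_2)^2\ge2 .
\end{equation}

\begin{lemma}\label{lem:thin}
We have $w_u\big(\Delta(L_1\bs L_2)\big)=O\big(\varepsilon^{\frac{n-2}{n-1}}\big)$.
\end{lemma}

\begin{proof}
If $D$ is a class on $S$, and $[\mathrm{pt}]$ is the class of a point of $S$, then
\[
(D+hH)^{n-1}=(n-1)\,h^{n-2}\,D\cdot H^{n-2}+\binom{n-1}{2}h^{n-3}\,(D^2)\,[\mathrm{pt}]\cdot H^{n-3}.
\]
Define $h>0$ and $D$ by
\[
h^{n-1}=\frac{(D_1+D_2)^2}{D_1^2+D_2^2},\qquad D=h^{2-n}(D_1+D_2).
\]
Then $h^{n-2}D=D_1+D_2$ and $h^{n-3}D^2=D_1^2+D_2^2$. So $(D+hH)^{n-1}=L_1^{n-1}+L_2^{n-1}$ on $S\times\bbP^{n-2}$, and hence on $X$. All three classes are big and nef, so
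\[
L_1\bs L_2=h^{2-n}\big(D_1+D_2+h^{n-1}H\big).
\]

Fix an integer $a>0$ with $aA-(F_1+F_2+2A)$ ample. Then $aA-(D_1+D_2)$ is ample for all $\varepsilon\le1$. If $t$ is an integer with $at>h^{n-1}$, then \eqref{eq:monotone} shows that a translate of $\Delta(L_1\bs L_2)$ lies in $a\,h^{2-n}\Delta(A+tH)$. By Lemma~\ref{lem:bounded-width}, its width in the direction $u$ is $O(h^{2-n})$. Finally, $h^{1-n}=O(\varepsilon)$ by \eqref{eq:squares}.
\end{proof}

\begin{lemma}\label{lem:wide}
There is a constant $c_0>0$, independent of $\varepsilon$, with $w_u\big(\Delta(L_1)\bs\Delta(L_2)\big)\ge c_0$.
\end{lemma}

\begin{proof}
Let $i\in\{1,2\}$. By \eqref{eq:monotone}, a translate of $\Delta(L_i)$ lies in $\Delta(F_1+F_2+2A+2H)$, so $\Delta(L_i)$ has diameter $O(1)$. Multiplying powers of the sections in $V_i$ by powers of one nonzero section of $A$, we see that $\Delta(L_i)$ contains a translate of $B_i$.

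Since $W_1=W_2$, both $B_1$ and $B_2$ are orthogonal to $u'$. Consider the two pyramids over the translate of $B_i$ whose apexes maximize and minimize $u'\cdot y$ on $\Delta(L_i)$. They give
\[
\tfrac1n\,|B_i|_{n-1}\cdot w_{u'}(\Delta(L_i))\le|\Delta(L_i)|=\kappa\,D_i^2=O(\varepsilon).
\]
As $u'\in u^\perp$, the projection of $\Delta(L_i)$ to $u^\perp$ has diameter $O(1)$, and width $O(\varepsilon)$ in the direction $u'$. Hence $b_u(\Delta(L_i))=O(\varepsilon)$.

Put $K=\Delta(L_1)\bs\Delta(L_2)$. By Proposition~\ref{pro:convex}(\ref{it:cauchy}), $b_u(K)=O(\varepsilon)$. By Proposition~\ref{pro:convex}(\ref{it:ks}) and \eqref{eq:squares}, $|K|\ge|\Delta(L_1)|\ge2\kappa\varepsilon$. The claim now follows from $|K|\le w_u(K)\,b_u(K)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:all} and~\ref{thm:all-intro}]
Since $n\ge3$, Lemmas~\ref{lem:thin} and~\ref{lem:wide} give, for small $\varepsilon$,
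\[
w_u\big(\Delta(L_1\bs L_2)\big)<c\,c_0\le w_u\big(c\,(\Delta(L_1)\bs\Delta(L_2))\big).
\]
Widths are invariant under translation and monotone under inclusion. Theorem~\ref{thm:all} follows after multiplying $L_1$ and $L_2$ by the denominator of $\varepsilon$.

Now let $X_0$ be any projective variety of dimension $n\ge3$. A transcendence basis of $\bbC(X_0)$ defines a dominant rational map $X_0\dashrightarrow S\times\bbP^{n-2}$. A resolution of singularities $X$ of its graph satisfies the hypothesis of Theorem~\ref{thm:all}. For the last assertion of Theorem~\ref{thm:all-intro}, take $\pi$ to be the identity.
\end{proof}

\begin{remark}
The three points have to be collinear. If they are not, $S\times\bbP^{n-2}$ is toric, and \eqref{eq:blaschke} is an equality for an invariant flag. The fibrations are then given by $x$, $y$ and $x/y$, and Lemma~\ref{lem:three} fails for a monomial valuation. In particular, the existence of a valuation satisfying the conjecture is not preserved under specialization in smooth families. We do not attempt here to classify the varieties which have such a valuation.
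\end{remark}

\section{Upper bound for the volume of the Blaschke sum}
\label{sec:volume}

Let $X$ and $v$ be arbitrary again, and let $L_1,L_2$ be big and movable. We write
\[
L=L_1\bs L_2,\qquad \Delta_i=\Delta_v(L_i),\qquad Q=\Delta_v(L),\qquad K=\Delta_1\bs\Delta_2 .
\]

\begin{lemma}\label{lem:mixed}
We have $V_1(K,Q)\le|Q|$. Equality holds if $\Delta_v(L_i+tL)=\Delta_i+tQ$ for $i=1,2$ and all $t\ge0$.
\end{lemma}

\begin{proof}
By \eqref{eq:minkowski}, $|\Delta_i+tQ|\le\vol(L_i+tL)/n!$ for $t\ge0$, with equality at $t=0$. Differentiating at $t=0$, and using Proposition~\ref{pro:convex}(\ref{it:mixed}) and \eqref{eq:derivative}, we get
\[
V_1(\Delta_i,Q)\le\frac{\langle L_i^{n-1}\rangle\cdot L}{n!}.
\]
Under the additional hypothesis this is an equality. The sum of the left hand sides for $i=1,2$ is $V_1(K,Q)$. The sum of the right hand sides is $\langle L^{n-1}\rangle\cdot L/n!$, and this equals $\vol(L)/n!=|Q|$ by \eqref{eq:derivative} with $M=L$.
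\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:volume-intro}]
Lemma~\ref{lem:mixed} and Proposition~\ref{pro:convex}(\ref{it:mink}) give
\[
|K|^{n-1}|Q|\le V_1(K,Q)^n\le|Q|^n,
\]
so $|K|\le|Q|$. If $|K|=|Q|$, then Minkowski's inequality is an equality. In that case $K$ and $Q$ are homothetic and have the same volume, so they are translates. The converse is clear.
\end{proof}

When the bodies depend linearly on the divisor and have the same facet normals, the Blaschke inclusion cannot be strict.

\begin{proposition}\label{pro:rigid}
Assume that $\Delta_v(L_i+tL)=\Delta_i+tQ$ for $i=1,2$ and all $t\ge0$, and that $\Delta_1,\Delta_2,Q$ are polytopes with the same facet normals. Then $(L_1,L_2)$ satisfies the Blaschke inclusion if and only if $\sigma_Q=\sigma_{\Delta_1}+\sigma_{\Delta_2}$.
\end{proposition}

\begin{proof}
The condition is clearly sufficient. Suppose that $K\subseteq Q$. By Lemma~\ref{lem:mixed} and the monotonicity of mixed volumes,
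\[
|Q|=V(K,\dots,K,Q)\le V(K,Q,\dots,Q)\le|Q| .
\]
Hence $\int(h_Q-h_K)\,d\sigma_Q=0$, and so $h_K=h_Q$ at every facet normal of $Q$. The measure $\sigma_K$ is concentrated on these normals. Therefore
\[
|K|=\frac1n\int h_K\,d\sigma_K=\frac1n\int h_Q\,d\sigma_K=V_1(K,Q)=|Q|,
\]
and $K=Q$.
\end{proof}

\begin{example}
Let $X$ be the variety of complete flags in $\bbC^3$. Its big classes are all ample, and they are the classes $a\omega_1+b\omega_2$ with $a,b>0$, where $\omega_1,\omega_2$ are the fundamental weights. By \cite{Kav15} and \cite{Lit98}, there is a valuation whose bodies are, up to translations and a fixed linear change of coordinates, the Gelfand--Tsetlin polytopes
\[
\{\,0\le y_1\le a\le y_2\le a+b,\quad y_1\le y_3\le y_2\,\}.
\]
These polytopes have a common normal fan and depend additively on $(a,b)$, so Proposition~\ref{pro:rigid} applies. The facets $y_2=a$, $y_1=a$ and $y_3=y_1$ have areas $a^2/2$, $b^2/2$ and $\sqrt2\,ab$, respectively.

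Suppose that the classes with coordinates $(a_1,b_1)$ and $(a_2,b_2)$ satisfy the Blaschke inclusion, and let $(a,b)$ be their Blaschke sum. Then
\[
a^2=a_1^2+a_2^2,\qquad b^2=b_1^2+b_2^2,\qquad ab=a_1b_1+a_2b_2 .
\]
This is the case of equality in the Cauchy--Schwarz inequality, so $a_1b_2=a_2b_1$. Thus for this valuation the Blaschke inclusion holds only for proportional classes.
\end{example}

\end{document}
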